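\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pt}[2]{\langle #1,#2\rangle}

\title{A short construction of almost minimum Venn diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{$n$-Venn diagram} is a family of $n$ simple closed curves in the plane, with finitely many intersection points, in which each of the $2^n$ inside/outside patterns belongs to exactly one region.
Bultena and Ruskey showed that such a diagram has at least $L_n:=\lceil\frac{2^n-2}{n-1}\rceil$ crossings.
Brenner, Gregor, M\"utze and Verciani came close to this bound for powers of~2, with $40$ crossings for $n=8$ and at most $(1+\frac{33}{8n})L_n$ crossings for $n=2^k\ge 16$.
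We give a short, self-contained proof of their theorem, by a recursion that cuts the product of two cycles into staircases.
The proof also gives a better bound, namely $(1+\frac2n)\frac{2^n}{n}-1$ crossings for every $n=2^k\ge 4$.
In particular, there is an 8-Venn diagram with 39 crossings.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$n$-Venn diagram} consists of $n$ simple closed curves in the plane, with finitely many intersection points, such that for every subset of the curves, the points inside these curves and outside all others form a nonempty connected region.
A \emph{crossing} is a point that lies on two or more curves.
Such diagrams go back to Venn~\cite{Ven80}, and they exist for all~$n$.
An account of the many combinatorial questions about them is given by Ruskey and Weston~\cite{RW}.

\subsection{Minimizing the number of crossings}

An $n$-Venn diagram in which no three curves meet has $2^n-2$ crossings.
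Far fewer are needed if many curves pass through the same point.
For $n\ge 2$, Bultena and Ruskey~\cite{BR98} established the lower bound
\[ L_n:=\left\lceil\frac{2^n-2}{n-1}\right\rceil. \]
They showed that it is attained for $n\le 7$ and conjectured that it always is.
Brenner, Gregor, M\"utze and Verciani confirmed this asymptotically for powers of~2.

\begin{theorem}[{\cite[Thm.~1]{BGMV26}}]
\label{thm:old}
Some $8$-Venn diagram has $40$ crossings.
If $n=2^k$ with $k\ge 4$, then some $n$-Venn diagram has exactly
\[ c_n:=\left(1+\frac{33}{8n}-\frac{2}{2^{n/2}}-\frac{2n}{2^n}\right)\frac{2^n}{n}\le\left(1+\frac{33}{8n}\right)L_n \]
crossings.
\end{theorem}

\subsection{Our results}

We give a simpler proof of Theorem~\ref{thm:old}.
It treats all powers of~2 alike, and it yields a whole interval of crossing counts, which contains the values above and also smaller ones.

\begin{theorem}
\label{thm:new}
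Let $k\ge 2$ and $n:=2^k$.
For every integer~$c$ with
\begin{equation}
\label{eq:range}
\left(1+\frac2n\right)\frac{2^n}{n}-1\;\le\; c\;\le\;\frac32\cdot\frac{2^n}{n}-1
\end{equation}
there is an $n$-Venn diagram with exactly $c$ crossings.
\end{theorem}

The doubling trick of~\cite{BGMV26} carries this over to any larger number of curves.

\begin{theorem}
\label{thm:all}
For $n$ and $c$ as in Theorem~\ref{thm:new} and every $r\ge 0$, there is an $(n+r)$-Venn diagram with exactly $2^rc$ crossings.
\end{theorem}

The choices $c=40$ and $c=c_n$ recover \cite[Thm.~2]{BGMV26}.
The smallest admissible~$c$ improves on it for every number of curves from 8 onwards; see Table~\ref{tab:values}.

\begin{table}[ht]
\caption{Lower and upper bounds for the least number of crossings.}
\label{tab:values}
\centering
\begin{tabular}{r|ccccccccc}
number of curves & 8 & 9 & 10 & 11 & 12 & 13 & 14 & 15 & 16\\ \hline
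lower bound \cite{BR98} & 37 & 64 & 114 & 205 & 373 & 683 & 1261 & 2341 & 4369\\
Theorem~\ref{thm:all} & 39 & 78 & 156 & 312 & 624 & 1248 & 2496 & 4992 & 4607\\
\cite{BGMV26} & 40 & 80 & 160 & 320 & 640 & 1280 & 2560 & 5120 & 5118
\end{tabular}
\end{table}

\subsection{Duals of Venn diagrams}

The \emph{hypercube}~$Q_n$ has vertex set~$\{0,1\}^n$.
Two vertices form an edge if they differ in exactly one coordinate, the \emph{direction} of the edge.
The vertex~$\overline{x}$ that differs from~$x$ in all coordinates is \emph{antipodal} to~$x$.
A \emph{halfcube} is a set $\{x\mid x_j=b\}$ with $1\le j\le n$ and $b\in\{0,1\}$.
Every edge leaving this set has direction~$j$.

A \emph{Venn graph} is a plane spanning subgraph of~$Q_n$ in which every halfcube induces a connected subgraph.
The next lemma is the usual passage to the dual, cf.~\cite[Sec.~1.3]{BGMV26}.
We include its proof, which shows that no condition on the faces needs to be checked.

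\begin{lemma}
\label{lem:dual}
If $n\ge 2$ and $H\subseteq Q_n$ is a Venn graph, then there is an $n$-Venn diagram with exactly $|E(H)|-2^n+2$ crossings.
\end{lemma}

\begin{proof}
The graph~$H$ is connected, as the halfcubes $x_1=0$ and $x_1=1$ both meet the halfcube $x_2=0$.
Its edges of direction~$j$ form a cut with two connected sides, that is, a minimal cut.
In a connected plane graph, the edges dual to a minimal cut form a cycle of the dual graph~\cite[Sec.~4.6]{Die17}.
Hence the edges of the dual~$H^*$ split into $n$ simple closed curves $\gamma_1,\ldots,\gamma_n$, which meet only in vertices of~$H^*$.

An edge of~$H$ crosses~$\gamma_j$ if and only if it has direction~$j$, so $\gamma_j$ separates the halfcube $x_j=0$ from the halfcube $x_j=1$.
Each face of~$H^*$ contains exactly one vertex of~$H$, so each inside/outside pattern belongs to exactly one region.
Every face of~$H$ has length at least~4, so every vertex of~$H^*$ lies on at least two curves.
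By Euler's formula, there are $|E(H)|-2^n+2$ such vertices.
\end{proof}

\subsection{Proof ideas}

By Lemma~\ref{lem:dual}, we want a Venn graph with few edges.
We keep the overall plan of~\cite{BGMV26}: partition $Q_n$ into isometric $2n$-cycles, draw them concentrically, join neighboring cycles by a few edges, and delete edges that separate 6-faces.
In~\cite{BGMV26}, the cycles come from a linear partition due to Ramras~\cite{Ram92}, rewritten in a new basis.
They are joined by three kinds of edge sets, and they are ordered by a specially built Gray code with long runs, whose purpose is to line up the 6-faces.

We replace these ingredients by one recursion.
The product of two isometric $2m$-cycles of~$Q_m$ is a torus in~$Q_{2m}$, and it splits into $m$ parallel staircases, which are again isometric cycles.
Products of cycles are a classical tool for decomposing hypercubes, see e.g.~\cite{MR15}, and interleaving the steps of two factors is also used by Goddyn and Gvozdjak~\cite{GG03}.
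What we add are two observations.
First, one kind of three-edge connection, which we call a link, exists between neighboring staircases and is also inherited from the factors.
Second, the 6-faces between the staircases of a torus are dominoes, and these line up by themselves.

\section{Isometric partitions of hypercubes}

\subsection{Rings and links}

Let $n\ge 2$.
A \emph{ring} in~$Q_n$ is a walk $(A(t))_{t\in\mathbb{Z}}$ with $A(t+n)=\overline{A(t)}$ for all~$t$.
We call the edge $A(t)A(t+1)$ \emph{step~$t$} of~$A$.
Any $n$ consecutive steps change all $n$ coordinates, so they have distinct directions, and the directions repeat with period~$n$.
Thus a ring runs around an isometric cycle of length~$2n$, and every halfcube meets it in a path of $n$ consecutive vertices.

A \emph{rung at time~$t$} between two disjoint rings $A$ and~$B$ is an edge of~$Q_n$ of the form $A(t)B(t+1)$ or $B(t)A(t+1)$.
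A \emph{link} consists of three rungs of distinct directions, at times $t_1<t_2<t_3<t_1+2n$, such that the three \emph{gaps} $t_2-t_1$, $t_3-t_2$ and $t_1+2n-t_3$ are less than~$n$.
If there is a link, then $A$ and~$B$ are \emph{linked}.

\begin{lemma}
\label{lem:link}
For every link and every halfcube~$S$, one of the three rungs has both ends in~$S$.
\end{lemma}

\begin{proof}
The $i$th rung meets~$A$ in $A(t_i)$ or $A(t_i+1)$.
These three vertices cut~$A$ into arcs with at most $n$ edges each, so one of them is among the $n$ consecutive vertices of~$A$ in~$S$.
Likewise, some rung meets~$B$ inside~$S$.
If no rung had both ends in~$S$, then two different rungs would leave~$S$, and they would have the same direction.
\end{proof}

\subsection{Partition of a torus into staircases}

Let $m\ge 2$ and $n:=2m$, and view the vertices of~$Q_n$ as pairs of vertices of~$Q_m$.
Given rings $A$ and~$B$ in~$Q_m$, possibly equal, we write $\pt{x}{y}:=(A(x),B(y))$ for $x,y\in\mathbb{Z}$.
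These $4m^2$ vertices form the \emph{torus} $A\times B$.
Its \emph{staircases}, shown in Figure~\ref{fig:torus}, are defined by
\[ D_s(t)=D_s^{A,B}(t):=\pt{\lfloor t/2\rfloor+s}{\lceil t/2\rceil-s}. \]

\begin{lemma}
\label{lem:torus}
The staircases have the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item $D_0,\ldots,D_{m-1}$ are rings in~$Q_n$ that partition $A\times B$.
\item $D_s$ and $D_{s+1}$ are linked for $0\le s\le m-2$.
\item If $B$ and $B'$ are linked, then so are $D_s^{A,B}$ and~$D_s^{A,B'}$.
If $A$ and $A'$ are linked, then so are $D_s^{A,B}$ and~$D_s^{A',B}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Increasing $t$ by~1 advances one of the two factors by a step, and increasing $t$ by~$n$ advances both by $m$ steps.
So $D_s$ is a ring.
Any vertex $\pt{x}{y}$ equals $D_s(t)$ for $t:=x+y$ and $s:=x-\lfloor t/2\rfloor$, and we have $D_{s+m}(t)=D_s(t+n)$.
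Hence $D_0,\ldots,D_{m-1}$ cover the torus.
As they have $4m$ vertices each, they are disjoint.

(ii) The vertices
\begin{equation}
\label{eq:path}
\begin{aligned}
D_s(0)&=\pt{s}{-s}, & D_{s+1}(1)&=\pt{s+1}{-s},\\
D_s(2)&=\pt{s+1}{1-s}, & D_{s+1}(3)&=\pt{s+2}{1-s}
\end{aligned}
\end{equation}
form a path whose three edges are rungs at times $0$, $1$ and~$2$.
Their directions are those of step~$s$ of~$A$, step~$-s$ of~$B$ and step~$s+1$ of~$A$, so they are three distinct directions of~$Q_n$.
Replace the middle rung by its antipodal edge, which is a rung of the same direction at time~$n+1$.
The times are now $0,2,n+1$, and the gaps $2,n-1,n-1$ are less than~$n$.

(iii) The staircase~$D_s$ performs step~$t$ of~$B$ as its step $2(t+s)$, while the first factor rests at $A(t+2s)$.
Prefixing both ends with $A(t+2s)$ therefore turns a rung between $B$ and~$B'$ at time~$t$ into a rung between $D_s^{A,B}$ and~$D_s^{A,B'}$ at time $2(t+s)$.
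Do this for the three rungs of a link.
Their directions stay distinct, and the gaps, which were less than~$m$, are doubled.
So we obtain a link.
The same argument applies to $A$ and~$A'$, since $D_s$ performs step~$t$ of~$A$ as its step $2(t-s)+1$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \s in {0,1,2}{
  \begin{scope}[shift={(\s,-\s)}]
    \fill[black!10] (0,0) rectangle (2,1);
    \node at (1,0.5) {$Z_{\s}$};
    \draw[red,line width=2pt] (0,0)--(1,0) (1,1)--(2,1);
  \end{scope}}
\foreach \s in {0,3}{
  \begin{scope}[shift={(\s,-\s)}]
    \draw[thick] (0,1)--(1,1);
  \end{scope}}
\foreach \s in {1,2}{
  \begin{scope}[shift={(\s,-\s)}]
    \draw[thick,dashed] (0,1)--(1,1);
    \node at (0.55,1.17) {\small $e_{\s}$};
  \end{scope}}
\foreach \s in {0,1,2,3}{
  \begin{scope}[shift={(\s,-\s)}]
    \draw[thick] (-1,-0.35)--(-1,0)--(0,0)--(0,1) (1,1)--(1,2)--(2,2)--(2,2.35);
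    \foreach \x/\y in {-1/0,0/0,0/1,1/1,1/2,2/2}{\fill (\x,\y) circle (1.8pt);}
    \node[right] at (2,2.25) {$D_{\s}$};
  \end{scope}}
\node[above left] at (0,0) {\small $\pt{0}{0}$};
\end{tikzpicture}
\caption{Part of a torus for $m=4$, with $\pt{x}{y}$ drawn at the point $(x,y)$.
The thick red edges are the rungs at times 0 and~2.
The shaded dominoes and the dashed staircase edges are used in Section~\ref{sec:proof}.}
\label{fig:torus}
\end{figure}

\subsection{Partition of the hypercube into linked rings}

\begin{lemma}
\label{lem:partition}
For $k\ge 1$ and $n:=2^k$, the vertex set of~$Q_n$ has a partition into rings $R_1,\ldots,R_N$ such that consecutive rings are linked.
For $k\ge 2$, this sequence can be chosen as a concatenation of blocks, each listing the staircases $D_0,\ldots,D_{n/2-1}$ of one torus forwards or backwards.
\end{lemma}

\begin{proof}
The 4-cycle~$Q_2$ is a single ring.
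For $k\ge 2$, put $m:=n/2$, and let $A_1,\ldots,A_M$ be the sequence for~$Q_m$ given by induction.
The tori $A_i\times A_j$ partition~$Q_n$, and by Lemma~\ref{lem:torus}~(i) so do the staircases $D_s^{A_i,A_j}$ with $0\le s<m$.
Go through the pairs $(i,j)$ row by row, reversing the direction after each row.
For each pair, go through all values of~$s$, reversing the direction after each pair.
Consecutive triples $(i,j,s)$ then differ in only one entry, and by~$\pm1$.
So their staircases are linked, by Lemma~\ref{lem:torus}~(ii) and~(iii).
\end{proof}

\section{Proofs of Theorems~\ref{thm:old} and~\ref{thm:new}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
Put $m:=n/2$, and take the $N=2^n/(2n)$ rings from Lemma~\ref{lem:partition}.
Let $H$ consist of these rings and one link between $R_i$ and~$R_{i+1}$ for each $i<N$.
Within a torus, we use the links constructed in the proof of Lemma~\ref{lem:torus}~(ii).

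Draw $R_i$ as the circle of radius~$i$ around the origin, with $R_i(t)$ at angle $\pi t/n$.
Draw a rung at time~$t$ between its two circles, in the sector between the angles $\pi t/n$ and $\pi(t+1)/n$.
The three rungs of a link lie in different sectors, so the drawing is plane.
A halfcube meets each ring in a path, and by Lemma~\ref{lem:link} the paths on consecutive rings are joined by a rung.
Hence $H$ is a Venn graph, and it has $2^n+3(N-1)$ edges.

Next we find edges that can be deleted.
Fix one of the tori, and picture $\pt{x}{y}$ as the point $(x,y)$ of the square grid, as in Figure~\ref{fig:torus}.
By~\eqref{eq:path}, steps 0 and~1 of~$D_s$, steps 1 and~2 of~$D_{s+1}$, and the rungs at times 0 and~2 between them form the boundary of the domino
\[ Z_s:=[s,s+2]\times[-s,1-s], \qquad 0\le s\le m-2. \]
For $1\le s\le m-2$, the dominoes $Z_{s-1}$ and~$Z_s$ meet in the edge~$e_s$ from $\pt{s}{1-s}$ to $\pt{s+1}{1-s}$, which is step~1 of~$D_s$.
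We call these $m-2$ edges of each torus \emph{spare}, and we claim that $H$ remains a Venn graph when any set of spare edges is deleted.

The boundaries of the polygons $Z_0\cup\cdots\cup Z_{s-1}$ and $Z_s\cup\cdots\cup Z_{m-2}$ are two cycles of~$H$ that contain~$e_s$ and no other spare edge.
The first uses the directions of steps $0,\ldots,s$ of~$A$ and steps $1-s,\ldots,0$ of~$B$.
The second uses those of steps $s,\ldots,m-1$ of~$A$ and steps $2-m,\ldots,-s$ of~$B$.
Any $m$ consecutive steps of $A$ or of~$B$ have distinct directions, so the only direction that occurs on both cycles is that of~$e_s$.
Now suppose that a halfcube $x_j=b$ contains both ends of~$e_s$.
Then $j$ is not the direction of~$e_s$, so one of the two cycles avoids direction~$j$ and stays in the halfcube.
This cycle provides a detour around~$e_s$ that uses no spare edge, and the claim follows.

There are $N/m$ tori, and thus $(m-2)N/m=N-2N/m$ spare edges.
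If we delete $d$ of them, then Lemma~\ref{lem:dual} gives an $n$-Venn diagram with exactly $3N-1-d$ crossings.
In this way we obtain all integers from $(1+\frac1m)2N-1$ to $3N-1$, which is the range~\eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:old}]
For $n=8$, the range~\eqref{eq:range} is $39\le c\le 47$, and it contains~40.
For $k\ge 4$, the number $M:=2^{n/2}/n$ is a multiple of~16.
Hence $c_n=(n+\frac{33}{8})M^2-2M-2$ is an integer.
The range~\eqref{eq:range} reads $(n+2)M^2-1\le c\le \frac32nM^2-1$, and it contains~$c_n$ because $\frac{17}{8}M^2\ge 2M+1$ and $\frac{33}{8}\le \frac n2$.
Lastly, $2n\le 2^n$ gives $\frac{2^n}{n}\le\frac{2^n-2}{n-1}\le L_n$, and so $c_n\le(1+\frac{33}{8n})L_n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}

The following lemma and its proof are the doubling trick of~\cite{BGMV26}, restated for Venn graphs.

\begin{lemma}
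\label{lem:double}
Let $n\ge 2$, and let $H\subseteq Q_n$ be a Venn graph with two antipodal vertices $x,\overline{x}$ on its outer face.
Then $Q_{n+1}$ contains a Venn graph with $2|E(H)|+2$ edges that also has two antipodal vertices on its outer face.
\end{lemma}

\begin{proof}
Draw two copies of~$H$ side by side, and append 0 to the vertices of one and 1 to those of the other.
Add the edges $\{x0,x1\}$ and $\{\overline{x}0,\overline{x}1\}$ in the outer face.
Both edges border the new outer face, and hence so do the antipodal vertices $x0$ and~$\overline{x}1$.
A halfcube for the last coordinate induces a copy of the connected graph~$H$.
Any other halfcube induces a connected subgraph in each copy, and one of the two new edges joins these subgraphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
In the proof of Theorem~\ref{thm:new}, the outermost ring~$R_N$ is the staircase $D_0$ or~$D_{m-1}$ of a torus, so it has no spare edge.
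It therefore still bounds the outer face after the deletions, and we can apply Lemma~\ref{lem:double} $r$~times.
Each application doubles $|E(H)|-|V(H)|+2$, which is the number of crossings in Lemma~\ref{lem:dual}.
\end{proof}

\section{Remarks and open problems}

\begin{itemize}[leftmargin=4mm]
\item
For $n=4$, Theorem~\ref{thm:new} attains the lower bound $L_4=5$.
For $n=8$, it shows that the least number of crossings is 37, 38 or~39.
The conjecture of Bultena and Ruskey predicts~37.

\item
It is asked in~\cite{BGMV26} whether a Gray code with better runs could lower the constant~$\frac{33}{8}$.
Theorem~\ref{thm:new} lowers the constant for Venn diagrams to~2, but it does not address the question about Gray codes itself.

\item
Our recursion uses two factors of equal dimension.
Can products of unequal factors give $(1+o(1))L_n$ crossings for all~$n$?
\end{itemize}

\begin{thebibliography}{BGMV26}

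\bibitem[BGMV26]{BGMV26}
S.~Brenner, P.~Gregor, T.~M\"utze, and F.~Verciani.
On minimum Venn diagrams.
In \emph{Proc.\ SoCG 2026}, volume 367 of \emph{LIPIcs}, Article~21, 2026.
arXiv:2511.09230.

\bibitem[BR98]{BR98}
B.~Bultena and F.~Ruskey.
Venn diagrams with few vertices.
\emph{Electron. J. Combin.}, 5:R44, 1998.

\bibitem[Die17]{Die17}
R.~Diestel.
\emph{Graph Theory}.
Springer, fifth edition, 2017.

\bibitem[GG03]{GG03}
L.~Goddyn and P.~Gvozdjak.
Binary Gray codes with long bit runs.
\emph{Electron. J. Combin.}, 10:R27, 2003.

\bibitem[MR15]{MR15}
M.~Mollard and M.~Ramras.
Edge decompositions of hypercubes by paths and by cycles.
\emph{Graphs Combin.}, 31:729--741, 2015.
arXiv:1205.4161.

\bibitem[Ram92]{Ram92}
M.~Ramras.
Symmetric vertex partitions of hypercubes by isometric trees.
\emph{J. Combin. Theory Ser.~B}, 54:239--248, 1992.

\bibitem[RW97]{RW}
F.~Ruskey and M.~Weston.
A survey of Venn diagrams.
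\emph{Electron. J. Combin.}, Dynamic Survey~DS5, 1997, revised 2005.

\bibitem[Ven80]{Ven80}
J.~Venn.
On the diagrammatic and mechanical representation of propositions and reasonings.
\emph{Philos. Mag.~(5)}, 10(59):1--18, 1880.

\end{thebibliography}

\end{document}
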